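\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Dist}{Dist}

\title[Distortion and relative divergence of Bestvina-Brady subgroups]{An elementary computation of distortion and relative divergence for Bestvina-Brady subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tran's theorem on the distortion of Bestvina-Brady subgroups and the relative divergence of right-angled Artin groups with respect to them. For a connected defining graph, both are linear if the graph is a join and quadratic if it is not. Tran derives the quadratic lower bound from work of Behrstock--Charney on walls in $\CAT(0)$ cube complexes. We derive it directly from the defining presentation, using a product of transpositions and a count of exponent sums.
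\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma$ with vertex set $S$ determines the \emph{right-angled Artin group}
\[A_\Gamma=\langle\, S \mid st=ts \text{ for each edge } \{s,t\} \text{ of } \Gamma\,\rangle.\]
Adding up the exponents in a word gives a homomorphism $\Phi\colon A_\Gamma\to\Z$, whose kernel $H_\Gamma$ is the \emph{Bestvina-Brady subgroup}.

Bestvina--Brady \cite{BB} showed that $H_\Gamma$ is finitely generated exactly when $\Gamma$ is connected. In that case one can ask how $H_\Gamma$ sits inside $A_\Gamma$ metrically. Tran answered this question for two invariants, the subgroup distortion and the relative divergence. The purpose of this article is to give a simpler proof of his result.

\begin{thm}[Tran {\cite[Theorem 1.1]{Tran17}}]
\label{main}
Suppose that the finite simplicial graph $\Gamma$ is connected and has at least two vertices. If $\Gamma$ is a join, then $\Div(A_\Gamma,H_\Gamma)$ and $\Dist^{H_\Gamma}_{A_\Gamma}$ are linear. If $\Gamma$ is not a join, then they are quadratic.
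\end{thm}

The difficulty of the theorem is the quadratic lower bound. Tran obtains it by quoting the quadratic divergence of certain periodic geodesics, which comes from the proof of Corollary 4.8 of Behrstock--Charney \cite{BC}. That proof takes place in the $\CAT(0)$ cube complex of $A_\Gamma$. It rests on an algebraic criterion for two walls to be strongly separated, a comparison of separation length with join length, and distance estimates for the bridge between two such walls. Quadratic divergence of $A_\Gamma$ was found independently by Abrams--Brady--Dani--Duchin--Young \cite{ABDDY}. A second proof of the distortion statement \cite[Corollary 1.5]{Tran16} also quotes \cite{BC}, together with an inequality going back to Gersten \cite{Gersten}. For trees that are not joins, the distortion can also be read off from the work of Hruska--Nguyen \cite{HN} on surfaces in graph manifolds, as explained in \cite{Tran17}.

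Our lower bound uses only the presentation of $A_\Gamma$, and needs no cube complex, van Kampen diagram or normal form. We take a word that winds repeatedly through all the vertices of the complement graph of $\Gamma$. A product of transpositions shows that a detour around this word must reproduce its letters in order, each at the correct exponent sum (see Lemma \ref{order}). So in each early period of the word, every exponent sum is small somewhere on the detour. If the detour stays far above $H_\Gamma$, the total of these sums is always large. Each of these periods therefore costs a linear amount of length (see Lemma \ref{cost}).

We remark that the plan of forcing a path through linearly many obstacles, each of linear cost, is that of \cite{BC}. Letting the letters of a word permute its positions is the classical way to prove that free groups are residually finite; see Stallings \cite{Stallings}, and see Haglund--Wise \cite{HW} and Bou-Rabee--Hagen--Patel \cite{BHP} for right-angled Artin groups. Our contribution is to let the permutations depend on exponent sums, and to use these sums in place of strong separation. The upper bounds (Propositions \ref{compare} and \ref{upper}) were already elementary. Their proofs are condensed from \cite[Sections 4 and 5]{Tran17} and are included to make the argument complete.

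\section{Heights in right-angled Artin groups}

Throughout, $\Gamma$ is as in Theorem \ref{main}.

\begin{defn}
Let $X$ be the Cayley graph of $A_\Gamma$ with respect to $S$, with edges of length one and path metric $d$. For $s\in S$, an \emph{$s$--edge} is an edge joining some $g$ to $gs$. The \emph{exponent sum} $e_s\colon A_\Gamma\to\Z$ is the homomorphism that sends $s$ to $1$ and the other generators to $0$. Thus
\[\Phi=\sum_{s\in S}e_s.\]
We extend $\Phi$ linearly over the edges of $X$ and call $\Phi(x)$ the \emph{height} of $x\in X$.
\end{defn}

\begin{rem}
\label{squares}
By the definition of $A_\Gamma$, two edge paths in $X$ with the same endpoints differ by inserting and deleting backtracks and circuits around \emph{squares}. A square has vertices $g$, $gs$, $gst$, $gt$, where $s$ and $t$ are adjacent in $\Gamma$.
\end{rem}

\begin{defn}
The graph $\Gamma$ is a \emph{join} if $S$ can be split into two non-empty sets $S_1$, $S_2$ with all of $S_1$ adjacent to all of $S_2$. Equivalently, the \emph{complement graph}, whose edges are the pairs of distinct non-adjacent vertices of $\Gamma$, is disconnected.
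\end{defn}

We put $T=\{\,st^{-1}\mid s,t \text{ adjacent in }\Gamma\,\}$. This set is closed under inversion and generates $H_\Gamma$ (Dicks--Leary \cite{DL}; the proof of Proposition \ref{upper} shows it again).

\section{Relative divergence and subgroup distortion}

We use the conventions of \cite{Tran15,Tran17}.

\begin{defn}
For functions $f,g\colon(0,\infty)\to[0,\infty]$, write $f\preceq g$ if there are constants $A,B,C,D>0$ with $f(r)\leq Ag(Br)+Cr$ whenever $r>D$. For families of such functions indexed by $\rho\in(0,1]$ and integers $n\geq2$, write $\{f^n_\rho\}\preceq\{g^n_\rho\}$ if there are $L\in(0,1]$ and an integer $M\geq1$ with $f^n_{L\rho}\preceq g^{Mn}_\rho$ for all $\rho$ and $n$. Two functions or families are \emph{equivalent} if $\preceq$ holds in both directions, a single function being regarded as a constant family. \emph{Linear} and \emph{quadratic} mean equivalent to $r$ and to $r^2$.
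\end{defn}

\begin{rem}
\label{conv}
A family is linear, or quadratic, as soon as all its members are. Because of the term $Cr$, every function $f$ satisfies $r\preceq f$.
\end{rem}

\begin{defn}
For $r>0$, let $d_r$ be the length metric on $\{\,x\in X\mid d(x,H_\Gamma)\geq r\,\}$, with the value $\infty$ between different components. Let $\delta^n_\rho(r)$ be the supremum of $d_{\rho r}(x,y)$ over all $x,y\in X$ with
\[d(x,H_\Gamma)=d(y,H_\Gamma)=r,\qquad d(x,y)\leq nr,\qquad d_r(x,y)<\infty.\]
The \emph{relative divergence} $\Div(A_\Gamma,H_\Gamma)$ is the family $\{\delta^n_\rho\}$. The \emph{subgroup distortion} $\Dist=\Dist^{H_\Gamma}_{A_\Gamma}$ is the function
\[\Dist(r)=\max\{\,\abs{h}_T \mid h\in H_\Gamma,\ \abs{h}_S\leq r\,\}.\]
\end{defn}

Other finite generating sets give equivalent invariants (see \cite{Tran15}), so we work only with $S$ and $T$.

\section{Comparing relative divergence with subgroup distortion}

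\begin{lem}
\label{level}
Let $x$ and $y$ be points of $X$.
\begin{enumerate}
\item We have $d(x,H_\Gamma)=\abs{\Phi(x)}$.
\item If $\Phi(x)=\Phi(y)=r>0$, then $d_r(x,y)\leq 2\Dist\bigl(d(x,y)+2\bigr)+2$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\Phi\colon X\to\R$ is $1$--Lipschitz with zero set $H_\Gamma$, and from any point one can ascend or descend at unit speed. This gives (1).

For (2), ascend a distance less than one from $x$ and $y$ to vertices $x'$ and $y'$ of height $\lceil r\rceil$. Then $x'^{-1}y'$ lies in $H_\Gamma$ and is a product of at most $\Dist(d(x,y)+2)$ elements $st^{-1}\in T$. Each of these goes up one edge and then down one edge. So the product traces a path from $x'$ to $y'$ that never falls below height $r$.
\end{proof}

\begin{prop}
\label{compare}
For all $\rho$ and $n$ we have $\delta^n_\rho(r)\leq2\Dist(nr+2)+2$. In particular, $\delta^n_\rho\preceq\Dist$.
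\end{prop}

\begin{proof}
Let $x,y$ be as in the definition of $\delta^n_\rho(r)$. They are joined by a path that avoids height $0$, so their heights are both $r$ or both $-r$. Inverting all the generators induces an isometry of $X$ that negates $\Phi$, so we may assume that the heights are $r$. Now apply Lemma \ref{level}(2) and $d_{\rho r}\leq d_r$.
\end{proof}

\section{Upper and lower bounds for Bestvina-Brady subgroups}

\begin{prop}
\label{upper}
Let $\Delta$ be the diameter of $\Gamma$. Then $\Dist(r)\leq\Delta r^2$. If $\Gamma$ is a join, then $\Dist(r)\leq2r$.
\end{prop}

\begin{proof}
For adjacent $s,t$ we have $s^mt^{-m}=(st^{-1})^m$. Multiplying such identities along a path in $\Gamma$ gives $\abs{s^mt^{-m}}_T\leq\Delta\abs{m}$ for all $s,t\in S$. Let $h=t_1^{\epsilon_1}\cdots t_\ell^{\epsilon_\ell}\in H_\Gamma$ with $t_i\in S$ and $\epsilon_i=\pm1$, and put $m_i=\epsilon_1+\cdots+\epsilon_i$. Since $m_\ell=0$,
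\[h=(t_1^{m_1}t_2^{-m_1})(t_2^{m_2}t_3^{-m_2})\cdots(t_{\ell-1}^{m_{\ell-1}}t_\ell^{-m_{\ell-1}}),\]
and so $\abs{h}_T\leq\Delta\ell^2$.

If $\Gamma$ is a join with parts $S_1$ and $S_2$, sort the letters to get $h=uv$, with $u$ a word in $S_1^{\pm1}$ and $v$ a word in $S_2^{\pm1}$. Choose $a\in S_1$ and $b\in S_2$, and put $m=\Phi(u)=-\Phi(v)$. Then
\[h=(ub^{-m})(ba^{-1})^m(a^mv).\]
The first factor is obtained from $u$ by substituting $sb^{-1}\in T$ for each generator $s$, and the last from $v$ by substituting $sa^{-1}\in T$. Hence $\abs{h}_T\leq\ell+\abs{m}\leq2\ell$.
\end{proof}

For the lower bound, assume that $\Gamma$ is not a join. Its complement graph is then connected, and has a closed walk of some length $k\geq2$ that visits every vertex. Repeating this walk gives a sequence $s_1,s_2,\dots$ in $S$ with the following properties:
\begin{enumerate}
\item[(i)] Consecutive terms are distinct and are not adjacent in $\Gamma$.
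\item[(ii)] Every element of $S$ occurs among any $k$ consecutive terms.
\end{enumerate}
Put $g_j=s_1s_2\cdots s_j$ and $g_0=1$, and fix a generator $a\neq s_1$.

\begin{defn}
The $s$--edge joining $g$ to $gs$ has \emph{type} $j\geq1$ if
\[s=s_j\qquad\text{and}\qquad e_s(gs)=e_s(g_j).\]
\end{defn}

The edge joining $g_{j-1}$ to $g_j$ has type $j$. No edge has two types, because $e_s(g_j)$ increases strictly along the indices $j$ with $s_j=s$.

\begin{lem}
\label{order}
Let $N\geq 1$. Every edge path from $a^N$ to $g_N$ traverses edges of types $1,2,\dots,N$ in this order, possibly with other edges in between.
\end{lem}

\begin{proof}
Attach to each edge of type $j$ the transposition $(j-1\;\;j)$ of the set $\{0,1,2,\dots\}$, and attach the identity to each edge with no type. Attach to an edge path the product of these permutations, applied in the order in which the edges are traversed.

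We claim that this product depends only on the endpoints of the path. A backtrack contributes the identity. Consider a square with labels $s$ and $t$. Its two $s$--edges carry the same permutation $\sigma$, since multiplication by $t$ does not change $e_s$. Likewise its two $t$--edges carry the same permutation $\tau$. If these edges have types $i$ and $j$, then $s_i=s$ and $s_j=t$ are adjacent, so $\abs{i-j}\geq2$ by (i) and the transpositions are disjoint. Thus $\sigma$ and $\tau$ always commute, and the square contributes $\sigma\tau\sigma\tau=1$. The claim follows from Remark \ref{squares}.

Now compute the product on the path that descends from $a^N$ to $1$ along $a$--edges and then passes through $g_1,\dots,g_N$. The descent fixes $0$, since no $a$--edge has type $1$. The remaining edges move $0$ successively to $1,2,\dots,N$. Therefore, along \emph{any} edge path from $a^N$ to $g_N$, the image of $0$ travels from $0$ to $N$. It moves by at most one on each edge, and it passes from $j-1$ to $j$ only on an edge of type $j$. The edges on which it first reaches $1,2,\dots,N$ are the required ones.
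\end{proof}

\begin{lem}
\label{cost}
Let $0<R\leq N$, and let $\gamma$ be an edge path from $a^N$ to $g_N$ that stays at height at least $R$. Then its length satisfies
\[\ell(\gamma)\geq\frac R2\left\lfloor\frac R{2k}\right\rfloor.\]
\end{lem}

\begin{proof}
Put $m=\lfloor R/(2k)\rfloor$, so that $mk\leq R/2\leq N$. By Lemma \ref{order}, we can cut $m$ non-overlapping subpaths from $\gamma$ such that the $i$--th contains edges of types $(i-1)k+1,\dots,ik$. Let $\beta$ be one of these subpaths and $p$ a vertex of $\beta$.

Let $s\in S$. By (ii), $\beta$ contains an $s$--edge of some type $j\leq mk$. At one endpoint of this edge, $e_s$ takes the value $e_s(g_j)\leq e_s(g_{mk})$. Only $s$--edges change $e_s$, so
\[e_s(p)\leq e_s(g_{mk})+\ell_s(\beta),\]
where $\ell_s(\beta)$ counts the traversals of $s$--edges by $\beta$. Summing over $s\in S$ gives
\[R\leq\Phi(p)\leq mk+\ell(\beta)\leq R/2+\ell(\beta).\]
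Thus each of the $m$ subpaths has length at least $R/2$.
\end{proof}

\begin{prop}
\label{lower}
If $\Gamma$ is not a join, then for all $\rho\in(0,1]$, $n\geq2$ and $r>0$,
\[\delta^n_\rho(r)\geq\frac{\rho r}2\left\lfloor\frac{\rho r}{2k}\right\rfloor-2.\]
In particular, $r^2\preceq\delta^n_\rho$.
\end{prop}

\begin{proof}
Put $N=\lceil r\rceil$. Let $x$ and $y$ be the points of height $r$ on the paths from $1$ labeled $a^N$ and $s_1\cdots s_N$. Then $d(x,y)\leq2r$. By Lemma \ref{level}, both points are at distance $r$ from $H_\Gamma$ and $d_r(x,y)<\infty$. Hence $\delta^n_\rho(r)\geq d_{\rho r}(x,y)$.

A path from $x$ to $y$ that keeps distance at least $\rho r$ from $H_\Gamma$ stays at height at least $\rho r$. Extend its ends upward to $a^N$ and $g_N$, which adds less than $2$ to its length, and shorten it within its image to an edge path. Lemma \ref{cost} with $R=\rho r$ now gives the inequality.
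\end{proof}

The three propositions together give the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\rho$ and $n$. If $\Gamma$ is a join, then Remark \ref{conv} and Propositions \ref{compare} and \ref{upper} give
\[r\preceq\delta^n_\rho\preceq\Dist\preceq r.\]
If $\Gamma$ is not a join, then Propositions \ref{lower}, \ref{compare} and \ref{upper} give
\[r^2\preceq\delta^n_\rho\preceq\Dist\preceq r^2.\]
So the distortion and every member of the family $\Div(A_\Gamma,H_\Gamma)$ are linear in the first case and quadratic in the second.
\end{proof}

\begin{rem}
The proof exhibits distorted elements. The element $h=a^{-N}g_N$ of $H_\Gamma$ has $\abs{h}_S\leq2N$. A shortest word in $T$ for $h$ traces a path of length $2\abs{h}_T$ from $a^N$ to $g_N$ at height at least $N$, so Lemma \ref{cost} gives $\abs{h}_T\geq\frac N4\lfloor\frac N{2k}\rfloor$. For example, if $\Gamma$ is the path with consecutive vertices $a,b,c,d$, we can use the closed walk $c,a,d,b,d,a$ with $k=6$. Then $a^{-12m}(cadbda)^{2m}$ has length at most $24m$ in $A_\Gamma$ and at least $3m^2$ in $H_\Gamma$.
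\end{rem}

\end{document}
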